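\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Obeying Together}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An information designer who cannot pick the equilibrium generally loses by using direct obedient devices. I find what replaces the obedience principle in finite potential games, with any number of agents and actions and without strategic complementarities. If every action is dominant at some belief, then the outcomes she can implement as a unique equilibrium are, up to closure, those at which no \emph{joint} disobedience raises the expected potential. Her worst-case problem is therefore a linear program. If the state can also vary how pairs of agents interact, I characterize, up to closure, all the sets of equilibrium outcomes she can induce: she can delete whichever equilibria she likes, so long as she keeps a potential maximizer. This solves her problem for every continuous evaluation of the equilibrium set.
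\end{abstract}

The obedience principle turns information design into a linear program. It does so for a principal who expects her favorite equilibrium to be played and, as \citet{Whitmeyer2026} shows, for nobody else. Give her any other continuous way of evaluating a set of equilibrium payoffs, somewhere between its worst and best elements, and there is a game in which she strictly prefers an indirect device to all the direct ones.

So what should everybody else do? Which devices should a cautious principal use, and what can she get from them? For a principal who fears the worst equilibrium, \citet{MOT2024} answer these questions when each agent has two actions and the actions are strategic complements. Their method is contagion: actions are pinned down one signal at a time by iterated dominance. I show below that, once actions are substitutes, iterated dominance can fall short of what uniqueness of equilibrium allows.

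I answer the questions for \emph{potential games}. The class includes congestion games, Cournot competition with linear demand, market entry, network games with symmetric interactions, team production, and every game of common interest. Agents may have any finite number of actions, and these may be complements, substitutes, or neither.

Call an outcome \emph{coalitionally obedient} if the agents, each rewriting his own recommendation but all doing so at once, cannot raise the expected potential. Suppose that every action is dominant at some belief about the state; the states responsible may be as unlikely as one pleases. My first result is that \textbf{the outcomes the principal can implement as a unique equilibrium are, up to closure, exactly the coalitionally obedient ones}. A pessimist facing selfish agents thus solves the same problem as an optimist facing a team whose common payoff is the potential. She does need an indirect device, but a simple one: she tells each agent what to do and hands him one noisy number, his rank.

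A principal between the two extremes wants something harder. She wants to remove bad equilibria while keeping good ones. Suppose that unlikely states can also reward any given pair of actions. My second result is that \textbf{she can prune the equilibrium set of any device at will, provided that she keeps a potential maximizer}. This yields an obedience principle for sets of equilibria. The principal recommends a \emph{list} of actions, one for each equilibrium she means to keep. Following the first entry must maximize the potential, and following any other entry must be an equilibrium. These linear constraints give the value of her problem under every continuous evaluation. If the evaluation is monotone, two entries are enough.

Necessity is short in both results, since a potential maximizer is an equilibrium under any device. The work lies in sufficiency. I arrange the ranks so that, whenever anyone disobeys, some agent gains by acting as though his rank were one lower. That delivers uniqueness without any order on actions. I then add a few rare signals that turn this mechanism off, and that can do so only when play is close to an equilibrium the principal has chosen to keep.

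The results have limits. The game must have a potential in every state, and the principal's optimal values are suprema that she can approach but need not attain.

\subsection*{Related Work}

I use the design problem of \citet{Whitmeyer2026}. He asks for which evaluations direct devices suffice, and I ask what suffices when they do not. For the optimist the answer is Bayes correlated equilibrium \citep{BM2016}. \citet{BMV2024} allow arbitrary continuous objectives over sets of outcomes and show that simple information structures suffice, which does not by itself say which sets are attainable.

The closest paper is \citet{MOT2024}. They characterize smallest-equilibrium and full implementation in binary-action supermodular games by sequential obedience. When such a game also has a potential, they restate their condition as one about coalitions that jointly refuse the high action. I take the name ``coalitional obedience'' from them, and my anchoring condition is modeled on their grain of dominance. Theorem~\ref{thm:unique} drops both binary actions and supermodularity. It does not contain their theorem, which needs no potential. I know of no earlier counterpart to Theorem~\ref{thm:sets}, even in their class of games.\footnote{Other work on design under adversarial selection includes \citet{MPT2020}, \citet{Hoshino2022}, \citet{LSZ2023}, and \citet{IP2025}. \citet{KST2025} obtain full implementation in nonatomic games with a strictly concave potential, where every information structure has a unique equilibrium outcome to begin with.}

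That a potential maximizer cannot be designed away is the idea behind the robustness theorem of \citet{Ui2001}; see also \citet{MorrisUi2025}. \citet{HoshinoUi2026} show that a maximizer can be destroyed by rare types whose payoffs do not come from the potential, which is why I require a potential in the unlikely states too.

My ranks descend from the signals of \citet{Rubinstein1989} and \citet{CvD1993}. \citet{FMP2003} use translations of strategies to prove uniqueness in global games, and show that potential maximizers are selected under strategic complementarities and further conditions. The technique I owe most to, however, comes from coding theory. To prove threshold saturation for spatially coupled codes \citep{KRU2011}, \citet{YJNP2014} shift a fixed point by one position and bound the second-order change in a potential. Their recursions are monotone. Lemma~\ref{lem:shift} adapts their argument, with decreasing weights on the positions doing the work of monotonicity.

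\section{Intuition}

Three firms decide whether to enter a market. Staying out pays zero, and entering pays firm $i$ the amount $\theta_i$ minus the number of rivals who enter. Writing $a_i=1$ for entry, the potential is
\[
 \Phi(\theta,a)=\sum_i\theta_ia_i-\sum_{i<j}a_ia_j .
\]
Let $\theta_2=\theta_3=1/2$. Let $\theta_1$ equal $9/10$ with probability $1/3$ and $1/10$ otherwise. There are also very unlikely states in which entering or staying out is dominant, and I ignore them in the arithmetic. The principal wants firm 1 to be the only entrant.

Sole entry by any one firm is a strict equilibrium in both states. An optimist therefore reveals nothing and gets her way with probability one. A pessimist must allow for the equilibrium that maximizes the expected potential. The firms can always secure a potential of $1/2$ by having firm 2 enter alone. Sole entry by firm 1 beats this by $2/5$ in the high state and falls short by $2/5$ in the low state, and no other profile beats it. So the pessimist cannot succeed more often in the low state than in the high one, which caps her at $2/3$. The cap is reached by a coalitionally obedient outcome: pick firm 1 in the high state and in half of the low state, and pick firm 2 otherwise.

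Recommendations alone will not deliver this outcome, because the firms could ignore them and let firm 3 enter. So the principal draws a hidden date $d$, with earlier dates more likely, and gives each firm a rank equal to $d$ plus private noise spread over $K$ values. She uses the unlikely states to make obedience dominant at the lowest ranks.

Suppose now that some firm disobeys at some rank, so that potential is lost at some dates. Imagine that every firm, at every rank, did what it currently does at the rank just below. Play at date $d$ would become the old play at date $d-1$. Each loss would move to a later and less likely date, and the first date would be free of losses, so the expected potential would rise. This is a joint deviation. But each firm's shift changes its behavior at a given date by at most $1/K$, so the joint effect is the sum of the individual effects, up to terms of order $1/K^2$. For large $K$, then, some firm gains by shifting alone.

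This argument cannot be replaced by iterated dominance. To see why, let $\theta_1=3/5$ outside the unlikely states. Sole entry by firm 1 is then the unique potential maximizer, and ranks make it the outcome of a unique equilibrium with probability near one. Suppose that some device achieved the same by iterated strict dominance, and let $\tau_i$ be the random round in which firm $i$'s action is settled. Firm 2 must prefer to stay out even if its unsettled rivals stay out. Averaging over its signals, and up to small errors, this requires $\Prb(\tau_1<\tau_2)\geq1/2$. The same goes for firm 3. Firm 1 must prefer to enter even if its unsettled rivals enter, which requires $\Prb(\tau_1\leq\tau_2)+\Prb(\tau_1\leq\tau_3)\leq3/5$. These requirements are incompatible.

\subsection{Keeping other equilibria}

Ranks destroy every equilibrium but one, including any that the principal likes. To spare one of those, I give each agent a rare signal at which he operates a \emph{switch}. The switches play a stag hunt: turning one on is worthwhile only if all the others may be on, and only if a neighboring agent is behaving almost exactly as in the equilibrium to be spared. When on, they cancel the pressure on the low ranks.

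There are then two possibilities. If the switches are off, the ranks do their work and the potential maximizer is played. If any switch is on with positive probability, then all of them are, and so everybody is close to the spared equilibrium. One set of switches for each equilibrium on the list leaves just the outcomes the principal chose.

\section{The Design Problem}

There are $n\geq2$ agents. Agent $i$ (he) has a finite set $A_i$ of at least two actions, and $A=\times_iA_i$. The state $\theta$ lies in a finite set $\Theta$ and has a full-support prior $\mu$. Agent $i$'s utility is $u_i(\theta,a)$, and the payoff of the principal (she) is $v(\theta,a)$. Together these form the \emph{environment} $E$.

A \emph{device} $\lambda$ consists of finite signal sets $T_i$ and a distribution on $\Theta\times(\times_iT_i)$ with marginal $\mu$ on $\Theta$. Each agent sees only his own signal and plays a strategy $\sigma_i\colon T_i\to\Delta(A_i)$. \emph{Equilibrium} means Bayesian Nash equilibrium, pure or mixed, and I disregard behavior at signals of probability zero.

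An \emph{outcome} is a distribution $\pi$ on $\Theta\times A$ with marginal $\mu$. I write $v(\pi)$ for the expectation of $v$, measure distances between outcomes by total variation, and write $d_H$ for the Hausdorff distance. Let $O(\lambda)$ be the set of equilibrium outcomes of $\lambda$, which is nonempty and compact, and let $S(\lambda)=\{v(\pi)\colon\pi\in O(\lambda)\}$.

The principal's \emph{evaluation} is a Hausdorff-continuous function $\V$ on the nonempty compact subsets of $\R$, with $\min S\leq\V(S)\leq\max S$. Her value is
\[
 W(E)=\sup_\lambda\V(S(\lambda)).
\]
Let $B(E)$ be her highest payoff in a Bayes correlated equilibrium. This is her value when $\V=\max$, and an obedient direct device attains it \citep{BM2016}.

I assume throughout that the agents play a weighted \emph{potential game} \citep{MS1996}. That is, there are a function $\Phi\colon\Theta\times A\to\R$ and weights $w_i>0$ such that
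\begin{equation}\label{eq:potential}
 u_i(\theta,a)-u_i(\theta,b_i,a_{-i})=w_i\,[\Phi(\theta,a)-\Phi(\theta,b_i,a_{-i})]
\end{equation}
for all $i,\theta,a,b_i$. Under any device, therefore, a strategy profile is an equilibrium if and only if no agent can raise the expected potential by changing his own strategy. In particular, every profile that maximizes the expected potential is an equilibrium, and some pure profile does so. Let $R=\max\Phi-\min\Phi$. For a nonnegative measure $\beta$ on $\Theta$, write $\Phi_\beta(a)=\sum_\theta\beta(\theta)\Phi(\theta,a)$.

An action $a_i$ is \emph{dominant at} a belief $\beta\in\Delta(\Theta)$ if $\Phi_\beta(a_i,a_{-i})>\Phi_\beta(b_i,a_{-i})$ for all $b_i\neq a_i$ and all $a_{-i}$. I use two richness conditions.

\begin{itemize}
\item $E$ is \emph{dominance rich} if each action of each agent is dominant at some belief.
\item $E$ is \emph{interaction rich} if, for all agents $i\neq j$ and actions $b_i,b_j$, there is a belief $\beta$ such that $\Phi_\beta(a)=c\,\one\{a_i=b_i,\,a_j=b_j\}+c'$ for some constants $c>0$ and $c'$.
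\end{itemize}

The first is a weak form of the richness assumption of \citet{WY2007}. The second implies the first, as one sees by summing over $b_j$. Neither depends on the size of the prior probabilities, so any potential environment satisfies both after adding states of arbitrarily small total probability.\footnote{Interaction richness is not a knife-edge condition. It holds on the open set of potentials for which the vectors $\Phi(\theta,\cdot)$, together with the constants, positively span $\R^A$.}

\section{One Equilibrium}

For an outcome $\pi$ and maps $\varphi_i\colon A_i\to A_i$, write $\varphi(a)=(\varphi_i(a_i))_i$ and
\[
 L_\pi(\varphi)=\sum_{\theta,a}\pi(\theta,a)\,[\Phi(\theta,a)-\Phi(\theta,\varphi(a))].
\]
The outcome is \emph{coalitionally obedient} if $L_\pi(\varphi)\geq0$ for every $\varphi$. Ordinary obedience imposes only those inequalities in which a single agent's map differs from the identity. The coalitionally obedient outcomes form a polytope, which contains the outcome that maximizes the potential state by state. Let $C(E)$ be the maximum of $v$ over this polytope.

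A \emph{ranked device} sends each agent a pair consisting of an action and a positive integer, his rank. He \emph{obeys} if he plays the action, whatever his rank.

\begin{theorem}\label{thm:unique}
Let $E$ be dominance rich. For an outcome $\pi$, the following are equivalent.
\begin{enumerate}
\item $\pi$ is coalitionally obedient.
\item For every $\varepsilon\in(0,1)$, there is a ranked device under which obedience is the only equilibrium and has an outcome within $\varepsilon$ of $\pi$.
\item For every $\varepsilon\in(0,1)$, there is a device all of whose equilibrium outcomes are within $\varepsilon$ of $\pi$.
\end{enumerate}
In \textnormal{(ii)}, $O(\varepsilon^{-3})$ ranks suffice, with a constant that depends only on $E$.
\end{theorem}

\begin{corollary}\label{cor:pessimist}
Let $E$ be dominance rich. Then $C(E)\leq W(E)\leq B(E)$ for every evaluation, and $W(E)=C(E)$ if $\V=\min$. More generally, if $\V(S)=\max\{\min S,h(\max S)\}$ for a weakly increasing $h\colon\R\to[-\infty,\infty)$, then
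\[
 W(E)=\max\{C(E),h(B(E))\}.
\]
\end{corollary}

Evaluations of this form are the monotone ones for which direct devices suffice under complete information \citep{Whitmeyer2026}. His formula for the value there is the same, with the worst Nash payoff in place of $C(E)$.

The theorem rests on an exact statement that needs no richness. Say that $\pi$ \emph{uses} $a_i$ if agent $i$ plays $a_i$ with positive probability under $\pi$. Call $\pi$ \emph{strictly} coalitionally obedient if $L_\pi(\varphi)>0$ whenever some $\varphi_i$ moves an action that $\pi$ uses. Call $\pi$ \emph{anchored} if, for each $i$ and each $a_i$ it uses, there are a profile $a=(a_i,a_{-i})$ and a belief $\beta$, supported on $\{\theta\colon\pi(\theta,a)>0\}$, at which $a_i$ is dominant.

\begin{proposition}\label{prop:exact}
If a device has a unique equilibrium, then its outcome is strictly coalitionally obedient. Conversely, every anchored and strictly coalitionally obedient outcome is the outcome of a ranked device under which obedience is the only equilibrium.
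\end{proposition}

Here is how I draw ranks. Fix integers $H\geq K\geq1$. The \emph{date} $d\in\{1,\ldots,H\}$ has probability proportional to
\[
 g(d)=H+1-d .
\]
The offsets $e_1,\ldots,e_n$ are uniform on $\{0,\ldots,K-1\}$, independently of one another and of $d$. Agent $i$'s rank is $r_i=d+e_i\in\{1,\ldots,H+K-1\}$. Let $p(r)$ be the probability that $r_i=r$. No date has probability above $2/(H+1)$, so
\begin{equation}\label{eq:rank-bound}
 0<p(r)<2/H\qquad\text{for every rank }r.
\end{equation}
A rank is \emph{low} if it is at most $K$.

Next, give each agent a finite set $X_i$ of \emph{plans}, one of which, $x_i^*$, is the target. Take a \emph{loss} $L\colon\times_iX_i\to[0,M]$ with $L(x^*)=0$ and $L(x)\geq\gamma>0$ for all $x\neq x^*$, and extend it multilinearly. A \emph{schedule} $\xi_i$ assigns a lottery $\xi_i(r)\in\Delta(X_i)$ to each rank. The expected loss is
\[
 \cL(\xi)=\E\,L(\xi_1(r_1),\ldots,\xi_n(r_n)).
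\]
The \emph{shift} of $\xi_i$ is the schedule $\xi_i^\downarrow(r)=\xi_i(r-1)$, where $\xi_i(0)=x_i^*$.

\begin{lemma}\label{lem:shift}
Suppose that $\gamma K^2>2n^2MH$. If $\xi_i(r)=x_i^*$ for every $i$ and every low $r$, but $\xi_i(r)\neq x_i^*$ for some $i$ and $r$, then
\[
 \sum_i\left[\cL(\xi)-\cL(\xi_i^\downarrow,\xi_{-i})\right]>0 .
\]
\end{lemma}

The hypothesis leaves the ratio $H/K$ free: for any positive integer $m$, take $K>2n^2Mm/\gamma$ and $H=mK$. Note also that if $\xi_i$ is on target at low ranks, then so is its shift.

\begin{proof}
For $d=0,\ldots,H$, let
\[
 y_i(d)=\frac1K\sum_{e=0}^{K-1}\xi_i(d+e),\qquad \ell(d)=L(y(d)),\qquad \Lambda=\sum_{d=1}^H\ell(d).
\]
Ranks are independent given the date, so $\cL(\xi)$ is the average of $\ell(1),\ldots,\ell(H)$ with weights proportional to $g$. Shifting $\xi_i$ replaces $y_i(d)$ with $y_i(d-1)$. Hence the sum in the lemma is a positive multiple of $\sum_{d=1}^Hg(d)I(d)$, where
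\[
 I(d)=\sum_i\left[L(y(d))-L(y_i(d-1),y_{-i}(d))\right].
\]

\emph{The joint shift.} Low ranks are on target, so $\ell(0)=0$. Since $g(d)-g(d+1)=1$ and $g(H+1)=0$, summation by parts gives
\begin{equation}\label{eq:joint}
 \sum_{d=1}^Hg(d)\,[\ell(d)-\ell(d-1)]=\Lambda .
\end{equation}

\emph{A lower bound on $\Lambda$.} Let $z_i(r)$ be the probability that $\xi_i(r)$ puts on plans other than $x_i^*$, so that $z_i(r)=0$ for $r\leq K$. Define
\[
 Z_i=\sum_{r=K+1}^{H+K-1}g(r-K+1)\,z_i(r).
\]
For each $i$ we have $\ell(d)\geq(\gamma/K)\sum_ez_i(d+e)$. A rank $r>K$ can arise from the dates $r-K+1,\ldots,\min\{r,H\}$. There are $\min\{K,g(r-K+1)\}$ of these, which is at least $(K/H)\,g(r-K+1)$. Summing over dates,
\begin{equation}\label{eq:lower}
 \Lambda\geq\frac\gamma H\,Z_i\qquad\text{for every }i.
\end{equation}
In particular, $\Lambda>0$.

\emph{Joint versus individual shifts.} Fix $d\geq1$, and let
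\[
 \Delta_i=y_i(d-1)-y_i(d)=\frac{\xi_i(d-1)-\xi_i(d+K-1)}K .
\]
We can write $\Delta_i$ as $\delta_i$ times a difference of two lotteries, where $\delta_i$ is the total variation distance between $y_i(d-1)$ and $y_i(d)$. This distance satisfies
\[
 \delta_i\leq\frac1K\qquad\text{and}\qquad\delta_i\leq\frac{z_i(d-1)+z_i(d+K-1)}K .
\]
Pass from $y(d)$ to $y(d-1)$ one agent at a time. The $i$th step changes $L$ by $L(y_{<i}(d-1),\Delta_i,y_{>i}(d))$, whereas shifting agent $i$ alone changes it by $L(y_{<i}(d),\Delta_i,y_{>i}(d))$. Telescoping again, the difference between these is a sum over $j<i$ of terms in which $L$ is evaluated at $\Delta_j$, at $\Delta_i$, and at lotteries for everyone else. Because $L$ takes values in $[0,M]$, each such term is at most $2M\delta_j\delta_i\leq M(\delta_j+\delta_i)/K$ in absolute value. Therefore,
\[
 \left|\ell(d)-\ell(d-1)-I(d)\right|\leq\frac{nM}{K^2}\sum_i\left[z_i(d-1)+z_i(d+K-1)\right].
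\]

Multiply by $g(d)$ and sum over $d$. For $r>K$, the term $z_i(r)$ appears once with weight $g(r-K+1)$ and at most once more, with the smaller weight $g(r+1)$. Using \eqref{eq:joint} and then \eqref{eq:lower},
\[
 \sum_{d=1}^Hg(d)I(d)\geq\Lambda-\frac{2nM}{K^2}\sum_iZ_i\geq\Lambda\left(1-\frac{2n^2MH}{\gamma K^2}\right)>0.\qedhere
\]
\end{proof}

\subsection{Necessity}

Take any device and a pure profile $\sigma$ that maximizes the expected potential. It is an equilibrium; call its outcome $\pi'$. For any $\varphi$, the profile $(\varphi_i\circ\sigma_i)_i$ is available under the same device, so $L_{\pi'}(\varphi)\geq0$. Thus
\begin{equation}\label{eq:necessity}
 \text{every device has a coalitionally obedient equilibrium outcome.}
\end{equation}
These outcomes form a closed set, so (iii) implies (i) in Theorem~\ref{thm:unique}. Clearly (ii) implies (iii).

If $L_{\pi'}(\varphi)=0$ for some $\varphi$ that moves an action used by $\pi'$, then $(\varphi_i\circ\sigma_i)_i$ is a second maximizer and hence a second equilibrium. This proves the first half of Proposition~\ref{prop:exact}.

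\subsection{Sufficiency and the optimal value}

\begin{proof}[Proof of the second half of Proposition~\ref{prop:exact}]
Let $Q$ be the set of pairs $q=(i,a_i)$ such that $\pi$ uses $a_i$. For each $q$, let $a^q$ and $\beta^q$ be the profile and belief supplied by anchoring, and let $\pi^q$ be the distribution on $\Theta\times A$ that draws $\theta$ from $\beta^q$ and sets $a=a^q$. Let $\eta>0$ be the smallest margin in the inequalities that make $a_i$ dominant at $\beta^q$, over all $q\in Q$.

A plan for agent $i$ is a map $\varphi_i$ from his used actions to $A_i$, and his target is the identity. Choose $\gamma>0$ such that $L_\pi(\varphi)\geq2\gamma$ for every profile of plans other than the target. Choose $\alpha>0$ so small that
\begin{equation}\label{eq:alpha}
 \alpha\sum_q\pi^q\leq\frac\pi2\qquad\text{and}\qquad\alpha|Q|R\leq\gamma,
\end{equation}
and set $\hat\pi=\pi-\alpha\sum_q\pi^q$. Finally, choose $K$ and $H=mK$ with
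\begin{equation}\label{eq:parameters}
 m>\frac{2R}{\alpha\eta}\qquad\text{and}\qquad K>\frac{2n^2Rm}\gamma .
\end{equation}

\emph{The device.} Draw $(\theta,a)$ from the mixture $\pi=\hat\pi+\alpha\sum_q\pi^q$, keeping track of the component it comes from. Independently, draw a date and ranks. In the component $\hat\pi$, send each agent $j$ the signal $(a_j,r_j)$. In the component $q=(i,a_i)$, do the same, except that agent $i$'s rank is replaced with an independent uniform draw from $\{1,\ldots,K\}$. Obedience yields the outcome $\pi$.

\emph{Low ranks obey.} Consider agent $i$'s signal $(a_i,r)$ with $r\leq K$. With probability $\alpha/K$, he receives it from the component $q=(i,a_i)$. There the state has distribution $\beta^q$ and is independent of the others' signals, so $a_i$ beats each other action by at least $\eta$ in expected potential, whatever strategies the others use. The probability that he receives this signal from any other component is at most $p(r)<2/H$, and there $a_i$ loses by at most $R$. By \eqref{eq:parameters}, $\alpha\eta/K>2R/H$. So obedience is strictly dominant at this signal.

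\emph{All ranks obey.} A strategy for agent $i$ defines a schedule: at rank $r$, draw $\varphi_i(a_i)$ from $\sigma_i(a_i,r)$, independently for each $a_i$. The shifted schedule comes from the strategy that plays $\sigma_i(a_i,r-1)$ at $(a_i,r)$ for $r>1$ and obeys at rank one. Define
\begin{align*}
 L(\varphi)={}&\sum_{\theta,a}\hat\pi(\theta,a)\,[\Phi(\theta,a)-\Phi(\theta,\varphi(a))]\\
 &+\alpha\sum_{q=(i,a_i)}\left[\Phi_{\beta^q}(a^q)-\Phi_{\beta^q}(a_i,\varphi_{-i}(a^q_{-i}))\right].
\end{align*}
At every profile in which low ranks obey, the expected potential equals $\E_\pi\Phi-\cL(\xi)$. The function $L$ vanishes at the target, is at most $R$, and differs from $L_\pi$ by at most $\alpha|Q|R\leq\gamma$. So it is at least $\gamma$ away from the target, and Lemma~\ref{lem:shift} applies with $M=R$.

If low ranks obey and anyone disobeys at any signal, then by the lemma some agent raises the expected potential by shifting. No profile other than obedience is an equilibrium. Since an equilibrium exists, obedience is one.
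\end{proof}

The uniqueness just proved survives any extra correlation the agents might find for themselves. In a correlated equilibrium of the induced strategic-form game, low ranks obey by dominance. If disobedience had positive probability, averaging the inequality in Lemma~\ref{lem:shift} would show that some agent gains by shifting whichever strategy he is assigned. So obedience is also the only correlated equilibrium.

\begin{proof}[Proof that \textnormal{(i)} implies \textnormal{(ii)} in Theorem~\ref{thm:unique}]
For each pair $q=(i,a_i)$, choose a belief $\beta^q$ at which $a_i$ is dominant. Since $\mu$ has full support, we can write $\mu=c\sum_q\beta^q+\beta^0$ with $c>0$ and $\beta^0\geq0$. Let $a^q$ maximize $\Phi_{\beta^q}$, and let $a^0$ maximize $\Phi_{\beta^0}$. Define the outcome
\[
 \pi^\circ(\theta,a)=c\sum_q\beta^q(\theta)\one\{a=a^q\}+\beta^0(\theta)\one\{a=a^0\}.
\]
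Every maximizer of $\Phi_{\beta^q}$ has agent $i$ playing $a_i$. Hence $\pi^\circ$ uses every action and is anchored. No $\varphi$ raises the potential in any term of $\pi^\circ$, and if $\varphi_i(a_i)\neq a_i$, then $\varphi$ strictly lowers it in the term $q=(i,a_i)$. Hence there is $\gamma^\circ>0$ such that $L_{\pi^\circ}(\varphi)\geq\gamma^\circ$ for every $\varphi$ other than the identity.

If $\pi$ is coalitionally obedient, then $(1-\varepsilon)\pi+\varepsilon\pi^\circ$ is anchored, strictly coalitionally obedient, and within $\varepsilon$ of $\pi$. Proposition~\ref{prop:exact} supplies the device. In its proof we can use the anchors of $\pi^\circ$, set $\gamma=\varepsilon\gamma^\circ/2$, and satisfy \eqref{eq:alpha} with $\alpha$ a fixed multiple of $\varepsilon$. Then \eqref{eq:parameters} allows $m=O(\varepsilon^{-1})$, $K=O(\varepsilon^{-2})$, and $H=O(\varepsilon^{-3})$.
\end{proof}

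\begin{proof}[Proof of Corollary~\ref{cor:pessimist}]
Every evaluation satisfies $\V(\{s\})=s$, so Theorem~\ref{thm:unique} gives $W(E)\geq C(E)$. Every device has $\max S(\lambda)\leq B(E)$ and, by \eqref{eq:necessity}, $\min S(\lambda)\leq C(E)$. This gives the upper bounds. A direct device with $\max S(\lambda)=B(E)$ has value at least $h(B(E))$, which completes the proof.
\end{proof}

\section{Sets of Equilibria}

A \emph{list} is a device $\nu$ with signal sets $T_i=A_i^{k+1}$ for some $k\geq0$. Write $t_i=(t_i^0,\ldots,t_i^k)$. Let $x^j$ be the strategy profile in which each agent follows entry $j$, that is, $x_i^j(t_i)=t_i^j$, and let $\pi^j$ be its outcome. The list is \emph{admissible} if $x^0$ maximizes the expected potential under $\nu$ and each of $x^1,\ldots,x^k$ is an equilibrium under $\nu$. For fixed $k$, these are finitely many linear inequalities in $\nu$.

Write $O^*(\nu)=\{\pi^0,\ldots,\pi^k\}$. This set leaves out any other equilibria that $\nu$ may have. The next theorem says that the principal is entitled to leave them out.

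\begin{theorem}\label{thm:sets}
Let $E$ be interaction rich. For a nonempty compact set $F$ of outcomes, the following are equivalent.
\begin{enumerate}
\item For every $\varepsilon>0$, there is a device $\lambda$ with $d_H(O(\lambda),F)<\varepsilon$.
\item For every $\varepsilon>0$, there are a device $\lambda$ and a subset $F'\subseteq O(\lambda)$, containing the outcome of a profile that maximizes the expected potential under $\lambda$, with $d_H(F',F)<\varepsilon$.
\item For every $\varepsilon>0$, there is an admissible list $\nu$ with $d_H(O^*(\nu),F)<\varepsilon$.
\end{enumerate}
The implications \textnormal{(i)}$\implies$\textnormal{(ii)}$\implies$\textnormal{(iii)} hold without richness.
\end{theorem}

Call $\V$ \emph{monotone} if $\V(S)=f(\min S,\max S)$ for a function $f$ that is weakly increasing in each argument. \citet{Whitmeyer2026} shows that these are exactly the evaluations that never fall when the principal's payoff function rises.

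\begin{corollary}\label{cor:general}
Let $E$ be interaction rich. For every evaluation,
\[
 W(E)=\sup_{\nu\text{ admissible}}\V(\{v(\pi^0),\ldots,v(\pi^k)\}).
\]
If $\V$ is monotone, the supremum on the right is attained with $k=1$. For the Hurwicz evaluation $\V(S)=\omega\min S+(1-\omega)\max S$, with $\omega\in[0,1]$, $W(E)$ is the value of the linear program
\[
 \max\left\{\omega\,v(\pi^0)+(1-\omega)\,v(\pi^1)\colon\nu\text{ is an admissible list with }k=1\right\}.
\]
Without richness, these expressions are upper bounds on $W(E)$.
\end{corollary}

Dominance richness is not enough for Theorem~\ref{thm:sets}. Take two agents with actions $\{0,1\}$, let $\Phi=\theta(a_1+a_2)+a_1a_2$, and let $\Theta=\{-2,-3/4,-2/3,1\}$. Under full information, both $(0,0)$ and $(1,1)$ are equilibria in each of the two middle states, and $(0,0)$ maximizes the potential there. Let $F$ consist of the three equilibrium outcomes in which $(1,1)$ is played in at most one middle state and $(0,0)$ in the rest of them. Then (ii) holds. But the game is supermodular under every device, so it has a largest equilibrium \citep{MR1990}. If a device has equilibria close to every member of $F$, its largest equilibrium plays $(1,1)$ almost always in both middle states. Thus (i) fails.

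\subsection{Necessity}

To see that (i) implies (ii), take $F'=O(\lambda)$.

Now take $\lambda$ and $F'$ as in (ii). Choose equilibria $\sigma^0,\ldots,\sigma^k$ whose outcomes lie in $F'$ and form an arbitrarily fine net of it, with $\sigma^0$ a potential maximizer. Define a list as follows. Draw the state and the signals from $\lambda$. Given the signals, draw agent $i$'s entry $j$ from $\sigma_i^j$, independently across $i$ and $j$. Show each agent only his entries.

Following entry $j$ reproduces the outcome of $\sigma^j$. Any strategy under the list can be copied under $\lambda$ by an agent who draws his entries himself. So no profile has a higher expected potential than $x^0$, and no agent has a profitable deviation from any $x^j$. The list is admissible, which proves (iii).

\subsection{Sufficiency and the optimal value}

I first record what interaction richness buys: any small incentive that involves at most two agents can be created with a small amount of probability.

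\begin{lemma}\label{lem:synthesis}
Let $E$ be interaction rich. There is a constant $\Gamma$ such that, for every $G\colon A\to[-1,1]$ that depends on the actions of at most two agents, there is a measure $\rho_G$ with $0\leq\rho_G\leq\Gamma\mu$ for which $\Phi_{\rho_G}-G$ is constant.
\end{lemma}

\begin{proof}
Let $G$ depend only on the actions of agents $i\neq j$. Then $G+1$ is a combination of the indicators $\one\{a_i=b_i,a_j=b_j\}$ with coefficients in $[0,2]$. Up to a constant, each indicator equals $\Phi_{\beta/c}$ for the corresponding $\beta$ and $c$. Let $\rho_G$ be the same combination of the measures $\beta/c$. There are finitely many of these measures and $\mu$ has full support, so one $\Gamma$ serves for every $G$.
\end{proof}

\begin{proof}[Proof that \textnormal{(iii)} implies \textnormal{(i)} in Theorem~\ref{thm:sets}]
Fix an admissible list $\nu$. It suffices to construct devices whose sets of equilibrium outcomes converge to $O^*(\nu)$.

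A plan for agent $i$ is now a map $x_i\colon T_i\to A_i$, and his target is $x_i^0$. Let $P(x)$ be the expected potential of the profile $x$ under $\nu$, and let $N=\max_i|T_i|$. Fix a small $\zeta\in(0,1)$. Choose $H\geq K$ with
\begin{equation}\label{eq:list-parameters}
 \frac HK>\frac{2RN}\zeta\qquad\text{and}\qquad\frac\zeta N\,K^2>2n^2(R+n\zeta)H .
\end{equation}

\emph{Signals.} Agent $i$ has a \emph{ranked signal} $(t_i,r)$ for each $t_i\in T_i$ and each rank $r$. Let $i^+=i+1$ for $i<n$, and let $n^+=1$. For each $i$ and each $j\in\{1,\ldots,k\}$, agent $i^+$ has one more signal, the \emph{switch} $(i,j)$. Label one of his actions ``on,'' and let $s_{ij}$ be the probability that he plays it at this signal. For fixed $j$, the $n$ switches belong to $n$ different agents. Each agent also has an \emph{idle} signal.

\emph{The potential I want.} Let $\bar P(\sigma)$ be the expected potential when $(\theta,t)$ is drawn from $\nu$, ranks are drawn independently of it, and each agent $i$ sees $(t_i,r_i)$. Define
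\[
 \hat p(r)=p(r)+\frac{\one\{r\leq K\}}K,\qquad
 D_i^j(\sigma)=\frac1{|T_i|}\sum_{t_i,r}\hat p(r)\left[1-\sigma_i(t_i^j\mid t_i,r)\right].
\]
Thus $D_i^j$ measures how often agent $i$ fails to follow entry $j$, with extra weight on low ranks. The weights $\hat p(r)$ sum to two. Set
\begin{equation}\label{eq:target}
\begin{split}
 \Psi(\sigma)={}&\bar P(\sigma)-\zeta\sum_iD_i^0(\sigma)-\zeta\sum_{j=1}^k\sum_is_{ij}D_i^j(\sigma)\\
 &+\zeta^2\sum_{j=1}^k\left[\sum_{i<i'}s_{ij}s_{i'j}-\left(n-\frac32\right)\sum_is_{ij}\right].
\end{split}
\end{equation}

\emph{A device that has this potential.} After expanding each $D_i^j$, the difference $\Psi-\bar P$ is a finite sum of terms. Each term is a positive coefficient times the expectation of a function $G$, with values in $[-1,1]$, of the actions taken at one signal or at two signals of different agents. The coefficients sum to at most $c\zeta$, where $c=2n(k+1)+2kn^2$. Note that $c$ does not depend on $K$ or $H$.

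For each term, extend its one or two signals to a signal profile by giving the other agents arbitrary ranked signals. Assign to this profile the measure on states equal to the term's coefficient times $\rho_G$. Let $\chi$ be the sum of these measures on states and signal profiles. By Lemma~\ref{lem:synthesis}, the integral of $\Phi$ against $\chi$, when the agents play $\sigma$, is $\Psi(\sigma)-\bar P(\sigma)$ plus a constant. The marginal of $\chi$ on $\Theta$ is at most $\delta\mu$, where $\delta=\Gamma c\zeta$. Take $\zeta$ small enough that $\delta<1$.

The device $\lambda$ has three components. The \emph{main} one is $1-\delta$ times the distribution that defines $\bar P$. The second is $(1-\delta)\chi$. Together these have marginal at most $(1-\delta)(1+\delta)\mu\leq\mu$ on $\Theta$. The third assigns what remains of $\mu$ to the profile in which everyone is idle.

The expected potential under $\lambda$ is $(1-\delta)\Psi(\sigma)$ plus a term that depends only on idle behavior. So $\sigma$ is an equilibrium if and only if no agent can raise $\Psi$ and idle behavior is an equilibrium of a separate finite game. Such idle behavior always exists. The function $\Psi$ is affine in $s_{ij}$, with slope
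\begin{equation}\label{eq:slope}
 \zeta^2\left[\sum_{i'\neq i}s_{i'j}-\left(n-\frac32\right)\right]-\zeta D_i^j(\sigma).
\end{equation}

\emph{Each $\pi^j$ is close to an equilibrium outcome.} Fix $j\in\{0,\ldots,k\}$. Let every agent follow entry $j$ at every ranked signal. Turn on the switches with index $j$, if $j\geq1$, and turn off all the others. The slope \eqref{eq:slope} is $\zeta^2/2>0$ for the switches that are on, and it is negative for the rest.

Now consider agent $i$'s ranked signals. He cannot raise $\bar P$, because $x^j$ is an equilibrium under $\nu$ and ranks are independent of $(\theta,t)$. The other terms of $\Psi$ that depend on his behavior there are $-\zeta D_i^0$ if $j=0$, and $-\zeta(D_i^0+D_i^j)$ if $j\geq1$. The action $t_i^j$ minimizes $\one\{a_i\neq t_i^0\}+\one\{a_i\neq t_i^j\}$, so he cannot raise these terms either. Since $\Psi$ is additively separable across an agent's own signals, this is an equilibrium. Its outcome is within $\delta$ of $\pi^j$.

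\emph{Equilibria in which some switch may be on.} Take an equilibrium with $s_{ij}>0$ for some $i$ and $j$. Then the slope \eqref{eq:slope} is nonnegative. If $s_{i'j}=0$ for some $i'\neq i$, the bracket would be at most $-1/2$. So all $n$ switches with index $j$ are on with positive probability, and all $n$ slopes are nonnegative. Each bracket is at most $1/2$, so $D_{i'}^j\leq\zeta/2$ for every agent $i'$.

Conditional on the main component, agent $i'$ fails to follow entry $j$ with probability at most $|T_{i'}|D_{i'}^j\leq N\zeta/2$. The outcome is therefore within $\delta+nN\zeta/2$ of $\pi^j$.

\emph{Equilibria in which every switch is off.} In such an equilibrium, no agent can raise $\Psi_0=\bar P-\zeta\sum_iD_i^0$ by changing his behavior at ranked signals. At a signal $(t_i,r)$ with $r\leq K$, moving to $t_i^0$ from another action raises the second term of $\Psi_0$ by at least $\zeta/(NK)$. By \eqref{eq:rank-bound}, it lowers $\bar P$ by at most $2R/H$. So by \eqref{eq:list-parameters}, low ranks follow entry $0$.

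Pass from strategies to schedules as before, and define
\[
 L(x)=P(x^0)-P(x)+\zeta\sum_i\frac{|\{t_i\in T_i\colon x_i(t_i)\neq t_i^0\}|}{|T_i|}.
\]
Whenever low ranks follow entry $0$, we have $\Psi_0=P(x^0)-\cL(\xi)$. Because $x^0$ maximizes $P$, the loss $L$ is zero at $x^0$ and lies in $[\zeta/N,R+n\zeta]$ elsewhere. By \eqref{eq:list-parameters}, Lemma~\ref{lem:shift} applies. If anyone failed to follow entry $0$ at a ranked signal, some agent could raise $\Psi_0$ by shifting. So everyone follows entry $0$, and the outcome is within $\delta$ of $\pi^0$.

Putting the three cases together,
\[
 d_H(O(\lambda),O^*(\nu))\leq(\Gamma c+nN/2)\,\zeta ,
\]
which vanishes with $\zeta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
The map from a set of outcomes to its set of payoffs is Hausdorff continuous, and so is $\V$. In any environment, each $O(\lambda)$ is a limit of sets $O^*(\nu)$ with $\nu$ admissible, so the supremum over lists is at least $W(E)$. Under interaction richness, each such $O^*(\nu)$ is a limit of sets $O(\lambda)$, which gives equality.

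Let $\V$ be monotone, and take an admissible list. Keep entry $0$ and an entry $j$ that maximizes $v(\pi^j)$, repeating entry $0$ if $j=0$, and delete the others. Deleting entries only removes deviations, so the new list is admissible. Its highest payoff is unchanged and its lowest is no lower, so its evaluation is no lower. The admissible lists with $k=1$ form a compact polytope, so the supremum is attained there.

For the Hurwicz evaluation, the linear objective equals $\V(\{v(\pi^0),v(\pi^1)\})$ whenever $v(\pi^0)\leq v(\pi^1)$. Otherwise both are at most $v(\pi^0)$, which is their common value at the admissible list that repeats entry $0$. So the two maxima agree.
\end{proof}

\section{Paying a Team}

Lemma~\ref{lem:shift} also applies when the principal pins down the low ranks with money. Consider the problem of \citet{HLR2021}. Each agent in $I=\{1,\ldots,n\}$ either shirks or works at a cost $c_i>0$. If the agents in $J$ work, a project succeeds with probability $P(J)$, where $P$ is now a strictly increasing set function. A \emph{scheme} consists of a distribution over a finite set of private signal profiles and bonuses $b_i(t_i)\geq0$, paid upon success. It \emph{secures work} if its only equilibrium has everyone working at every signal.

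\citet{HLR2021} find the least cost of securing work when $P$ is supermodular, and \citet{MOT2022} relate that solution to the core of a cooperative game. No assumption of complementarity is needed.

\begin{proposition}\label{prop:team}
For every strictly increasing $P$, the infimum of $\sum_i\E\,b_i(t_i)$ over the schemes that secure work is
\[
 \min\left\{\sum_ib_i\colon b\gg0\ \text{ and }\ \sum_{i\in J}\frac{c_i}{b_i}\leq P(I)-P(I\setminus J)\ \text{ for all }J\subseteq I\right\}.
\]
\end{proposition}

\begin{proof}
A scheme that secures work has positive bonuses. Dividing each agent's payoff at each signal by his bonus leaves the equilibria unchanged and gives a game with potential $P(J)-\sum_{i\in J}c_i/b_i(t_i)$, where $J$ is the set who work. A maximizer of its expectation is an equilibrium, so universal work is a maximizer. Comparing it with the profile in which exactly the agents in $J$ always shirk gives
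\[
 \sum_{i\in J}\E\left[\frac{c_i}{b_i(t_i)}\right]\leq P(I)-P(I\setminus J).
\]
By Jensen's inequality, the expected bonuses are feasible in the program.

Conversely, take a feasible $b$, and let $b'=(1+\varepsilon)b$. Let each agent's signal be his rank. At low ranks, offer a bonus $\bar b$ large enough to make work strictly dominant. At all other ranks, offer $b_i'$. The plans are to work and to shirk, and the target is to work. When the agents in $J$ shirk, let the loss be $P(I)-P(I\setminus J)-\sum_{i\in J}c_i/b_i'$, which is positive for nonempty $J$.

Low ranks work in every equilibrium. A shift then changes agent $i$'s behavior only at ranks above $K$, so it raises his payoff by $b_i'$ times the fall in $\cL$. By Lemma~\ref{lem:shift}, the scheme secures work for any ratio $m=H/K$ once $K$ is large. By \eqref{eq:rank-bound}, its expected bonuses total at most $(1+\varepsilon)\sum_ib_i+2n\bar b/m$. Let $m\to\infty$ and $\varepsilon\to0$.
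\end{proof}

Suppose the agents are identical, with cost $c$, and that $P$ depends only on how many work. The program is convex and symmetric, so it is solved by the common bonus
\[
 c\max_{1\leq j\leq n}\frac j{P(n)-P(n-j)}.
\]
With increasing returns the binding coalition is the whole team, and with decreasing returns it is a single agent. For other technologies it can be of any size in between.

\end{document}
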